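# Excluded minors for generalized laminar matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fife and Oxley found the excluded minors for laminar matroids, and later for 2-laminar and 2-closure-laminar matroids. We prove a structure theorem for the excluded minors of the $k$-laminar matroids for every $k$. We then list all excluded minors for the 3-laminar and the 3-closure-laminar matroids. The second list settles the last case in which the closure-laminar class is minor-closed. Finally, for fixed $k\ge7$ and large $n$, we show that the $k$-laminar matroids have $2^{n^{k/2+O(1)}}$ excluded minors of rank $n$.

## 1. Introduction

Terminology follows [6]. Juxtaposition denotes union, so $XYe=X\cup Y\cup\{e\}$.

Two circuits are *incomparable* if neither lies in the closure of the other. A *$k$-pair* is a pair of incomparable circuits with at least $k$ common elements. Following [3], a matroid is *$k$-laminar* if it has no $k$-pair. It is *$k$-closure-laminar* if it has no incomparable circuits $C_1,C_2$ with $r(\mathrm{cl}(C_1)\cap \mathrm{cl}(C_2))\ge k$. The second property implies the first.

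### Previous results

For $k=0$ both classes are the nested matroids, whose excluded minors were found by Oxley, Prendergast and Row [7]. Fife and Oxley [2] showed that for $k=1$ both are the laminar matroids, and found their excluded minors.

The strongest results I know of are in [3]. There Fife and Oxley proved that the $k$-laminar class is always minor-closed, and that the $k$-closure-laminar class is minor-closed exactly when $k\le3$. They determined the excluded minors of both classes for $k=2$. For larger $k$ they exhibited at most two excluded minors of each rank for each class, and remarked that their methods do not seem to extend.

### New results

**Theorem 1.** *Let $k\ge1$, and let $M$ be a rank-$n$ matroid on $E$.*

*(a) $M$ is an excluded minor for the $k$-laminar matroids if and only if $|E|=2n-k$, $M$ has a $k$-pair, and every $k$-pair has union $E$.*

*(b) In that case, the closures $H_1,H_2$ of the circuits in any $k$-pair are hyperplanes with $|H_1\cap H_2|\le15k$. Each $M|H_i$ has at most $15k+k^{7k}$ series classes. Every non-spanning circuit contained in neither $H_i$ has at most $2k$ elements.*

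We define the matroids in our lists by their rank $n$ and their non-spanning circuits. Their existence is checked in Section 4. In the first four definitions the ground set is a disjoint union $FX_1X_2$, and $H_i=FX_i$.

- **$M_\lambda$**, for $n\ge5$ and an integer partition $\lambda$ of $n-3$. Here $|F|=3$, $X_1=\{x_1,\dots,x_{n-3}\}$ and $X_2=\{y_1,\dots,y_{n-3}\}$. Divide the indices into groups with sizes given by $\lambda$. The non-spanning circuits are $H_1$, $H_2$, and $x_iy_ix_jy_j$ for distinct $i,j$ in the same group.

- **$W_\rho(n;Y_1,Y_2)$**, for $\rho\in\{3,4\}$ and $n\ge\rho+2$. Here $|F|=\rho+1$ and $|X_i|=n-\rho$. The sets $Y_1,Y_2\subseteq F$ have size 1 or 2, and neither contains the other. Up to symmetry there are four choices. The non-spanning circuits are
$$Z=F-(Y_1\cap Y_2),\qquad X_iY_i,\qquad H_i-y\quad(y\in Y_i-Y_{3-i}),$$
for $i=1,2$. In the *exceptional case*, where $\rho=4$, $n=6$ and $Y_1\cap Y_2\neq\emptyset$, add $X_1X_2(Y_1\triangle Y_2)$.

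- **$\Theta_{s,t}$**, for $2\le s\le t$ and $n=s+t+2$. Here $F=\{u,v,w\}$, $|X_2|=n-3$, and $X_1$ is a disjoint union $X'X''$ with $|X'|=s$ and $|X''|=t$. The non-spanning circuits are $X'uw$, $X''vw$, $X_1uv$ and $H_2$.

- **$\Phi$**, with $n=5$, $|F|=3$, $|X_1|=4$ and $|X_2|=2$. Put the non-Fano matroid $F_7^-$ on $H_1$ so that its two-point lines lie in $F$. The non-spanning circuits are $H_2$ and the circuits of $(F_7^-)^*$.

- **$\Sigma_5$ and $\Sigma_6$**, of ranks 5 and 6, on 7 and 9 elements. Their non-spanning circuits are the complements of three disjoint pairs and of three disjoint triples, respectively.

Let $p$ denote the partition function.

**Theorem 2.** *The excluded minors for the 3-laminar matroids are $\Sigma_5$, $\Sigma_6$, all $M_\lambda$, and all $W_4(n;Y_1,Y_2)$. There are $3$ of rank five, $8$ of rank six, and $p(n-3)+4$ of each rank $n\ge7$.*

**Theorem 3.** *The excluded minors for the 3-closure-laminar matroids are $\Sigma_5$, $\Sigma_6$, $\Phi$, all $M_\lambda$, all $W_3(n;Y_1,Y_2)$, and all $\Theta_{s,t}$. There are $8$ of rank five, $9$ of rank six, and $p(n-3)+\lfloor n/2\rfloor+2$ of each rank $n\ge7$.*

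We do not give explicit lists for $k\ge4$. The next theorem shows how complicated such lists must become.

**Theorem 4.** *Let $k\ge3$ and $\kappa=\lfloor(k-1)/2\rfloor$. Every loopless matroid of rank at most $\kappa$ is a minor of an excluded minor for the $k$-laminar matroids. For fixed $k\ge7$, the number $e_k(n)$ of non-isomorphic rank-$n$ excluded minors satisfies*
$$\log e_k(n)=\Omega(n^{\kappa-1})\quad\text{and}\quad \log e_k(n)=O(n^{\kappa+1}\log n).$$

## 2. Tools

An *ear* of a circuit $D$ of $M$ is a circuit $Y$ of $M/D$ that is independent in $M$. The dual of $M|DY$ is loopless of rank two. Hence $D$ is partitioned into at least two *blocks* such that the circuits in $DY$, other than $D$, are exactly the sets $(D-S)Y$ with $S$ a block. Such a circuit spans $DY$ if $|S|=1$, and is closed in $M|DY$ otherwise.

If another circuit $D'$ meets $D$, then $D'-D$ is a union of ears. So, in a connected matroid, every element outside $D$ lies in an ear.

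A *chord* of $D$ is a non-loop element $g\in \mathrm{cl}(D)-D$, that is, a one-element ear. We write $\pi_g$ for its partition of $D$. Given two chords $g,h$, call the blocks of $\pi_g$ *rows* and those of $\pi_h$ *columns*. A *cell* is a non-empty intersection of a row and a column.

**Lemma 5.** *Let $C$ be a spanning circuit of a loopless matroid $H$.*

*(a) Two elements of $C$ are in series in $H$ if and only if they share a block of $\pi_g$ for every chord $g$.*

*(b) For distinct chords $g,h$, the matroid $N=(H|Cgh)^*$ has rank three, and its points are $g$, $h$ and the cells. Apart from $gh$, its lines through $h$ are the sets $Sh$ with $S$ a row, and its lines through $g$ are the sets $Sg$ with $S$ a column.*

*(c) Suppose two cells lie in different rows and different columns. The complement of the line of $N$ through them is a circuit of $H$. This* diagonal circuit *contains $g$, $h$, and every other cell sharing a row or column with either of the two.*

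*(d) If there are only two cells, then $g$ and $h$ are parallel.*

*Proof.* Elements $x,y$ share a block of $\pi_g$ exactly when $g$ lies in the hyperplane $\mathrm{cl}(C-\{x,y\})$. This gives (a). Part (b) follows because the lines of $N$ are the complements of the circuits of $H|Cgh$. Part (c) holds because two lines share at most one point. In (d), the diagonal circuit is $gh$. ∎

The next lemma uses an argument from [3, Section 2].

**Lemma 6.** *Let $D$ be a circuit of a $k$-laminar matroid, with $|D|\ge2k-1$. For each ear $Y$ with $|Y|\ge2$, there is $d\in D$ such that $(D-d)Y$ is a circuit. Every connected restriction containing $D$ has a spanning circuit.*

*Proof.* A smallest block $S$ has $|D-S|\ge k$. Since $Y\not\subseteq \mathrm{cl}(D)$, the circuit $(D-S)Y$ must span $D$, so $|S|=1$.

Now take a largest circuit of the restriction. An element outside its closure would lie in an ear of size at least two, and this would give a larger circuit. ∎

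**Lemma 7.** *(a) If a matroid has no circuit with size in $(s,2s-2]$, then its circuits of size at most $s$ are the circuits of a matroid.*

*(b) Let $\mathcal D$ be an antichain of non-empty sets of size at most $n$. Suppose circuit elimination holds in $\mathcal D$ for all pairs whose union has at most $n+1$ elements. Then $\mathcal D$, together with the $(n+1)$-sets containing no member of $\mathcal D$, is the set of circuits of a matroid.*

*Proof.* In (a), elimination produces a circuit of size at most $2s-2$, hence at most $s$. In (b), every remaining pair has a union of size at least $n+2$, and every $(n+1)$-set contains a proposed circuit. ∎

## 3. Proof of Theorem 1

### Part (a)

Necessity is proved as for $k\le2$ in [2, 3]. Let $(C_1,C_2)$ be a $k$-pair of an excluded minor, and put $H_i=\mathrm{cl}(C_i)$. Then $C_1C_2=E$, or we could delete an element. Also $|C_1\cap C_2|=k$, or we could contract a common element.

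For $e\in C_1-H_2$, the sets $C_1-e$ and $C_2$ are circuits of $M/e$ with $k$ common elements, so they are comparable there. Since $C_2\not\subseteq H_1$, we get $C_1\subseteq \mathrm{cl}(C_2e)$. Thus $H_2$, and likewise $H_1$, is a hyperplane. So $|C_i|=n$ and $|E|=2n-k$.

Conversely, assume the stated conditions. The circuits of a $k$-pair are non-spanning and cover $E$. They therefore have size exactly $n$ and share exactly $k$ elements. No proper restriction has a $k$-pair.

Suppose $(D_1,D_2)$ is a $k$-pair of $M/e$. The circuits $\hat D_i\in\{D_i,D_ie\}$ of $M$ form a $k$-pair, so $e$ lies in exactly one of them, say $\hat D_1$. Then $D_2$ has $n$ elements and spans $M/e$, a contradiction. ∎

### Notation

Fix a $k$-pair $(C_1,C_2)$ of an excluded minor, and put
$$P=C_1\cap C_2,\quad F=H_1\cap H_2,\quad X_i=H_i-F,\quad A_i=(C_i\cap F)-P.$$
Then $C_i=X_iA_iP$, and $A_2$ is the set of chords of $C_1$. A circuit cannot have exactly one element outside a flat, so $|X_i|\ge2$.

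A circuit in $H_1$ that meets $X_1$ is incomparable with $C_2$. This gives the following fact and its mirror image.

**(T)** *If a circuit $D\subseteq H_1$ meets $X_1$, then $|D\cap C_2|\le k$, and equality forces $D\supseteq X_1A_1$.*

Call a non-spanning circuit *crossing* if it lies in neither $H_i$. It has at least two elements in each $X_i$ and is incomparable with both $C_i$. A *square* is a crossing circuit with four elements.

### Bounding the number of chords

**Lemma 8.** *Let $H$ be a $k$-laminar matroid with a spanning circuit $C$ such that $A=E(H)-C$ is independent. If every circuit has at most $2k$ elements in $A$, then $|A|\le7k$.*

*Proof.* Suppose $a=|A|>7k$. Extend $A$ to a basis and contract the added elements. The hypotheses persist, so we may assume that $A$ is a basis and $|C|=a+1$. The matroid $H$ is loopless and has a spanning circuit, so it is connected. For $t\in C$, write its fundamental circuit as $\Gamma(t)\cup\{t\}$, where $\Gamma(t)\subseteq A$ and $|\Gamma(t)|\le2k$.

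*Step 1: there is a circuit $D_0$ with $2k+2\le|D_0|\le4k$.* Otherwise, by Lemma 7(a), the circuits of size at most $2k+1$ define a matroid. In it $A$ is a basis, while the larger set $C$ is independent. This is impossible.

*Step 2: grow $D_0$ in layers.* Let $T_0=D_0-A$ and $U_0=\bigcup_{t\in T_0}\Gamma(t)$. An element $b\in(D_0\cap A)-U_0$ would lie in $\mathrm{cl}(A-b)$, so $D_0\subseteq T_0U_0$. The restriction to $T_0U_0$ is connected.

Suppose we have a connected restriction $T_iU_i\supseteq D_0$ spanned by $U_i\subsetneq A$. By Lemma 6 it has a spanning circuit $D$, and $|D|\ge2k+2$. As $H$ is connected, some $\Gamma(t)$ meets both $U_i$ and $A-U_i$.

For each such $t$, the set $(\Gamma(t)-U_i)\cup\{t\}$ is an ear of $D$ of size at least two. By Lemma 6, $\mathrm{cl}(U_i\cup\Gamma(t))$ has a spanning circuit containing all but one element of $D$. Any two of these circuits share at least $k$ elements. Hence the sets $U_i\cup\Gamma(t)$ form a chain.

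Choose $t_{i+1}$ giving the largest of these sets, call that set $U_{i+1}$, and put $T_{i+1}=T_i\cup\{t_{i+1}\}$. Then
$$\Gamma(t)\cap U_i\ne\emptyset\ \Longrightarrow\ \Gamma(t)\subseteq U_{i+1}.\tag{1}$$

The process ends with $U_q=A$. A spanning circuit of $T_qA$ has $a+1$ elements. At most $2k$ of them lie in $A$, and at most $4k+q$ lie in $T_q$. Hence $q\ge k+2$.

*Step 3: find a fan.* Choose $b_{i-1}\in\Gamma(t_i)\cap U_{i-1}$ for $1\le i\le q$, and choose $b_q\in U_q-U_{q-1}$. By (1), $\Gamma(t_i)$ misses $U_{i-2}$ for $i\ge2$. Thus $b_i\in U_i-U_{i-1}$ for $i\geq1$, and
$$\Gamma(t_i)\cap\{b_0,\dots,b_q\}=\{b_{i-1},b_i\}.$$

Contract the other elements of $A$, and restrict to the $b_i$ and $t_i$. The fundamental circuits are now the triangles $b_{i-1}t_ib_i$. So this minor is the cycle matroid of a fan with spokes $b_0,\dots,b_q$. Its circuits
$$b_0t_1\cdots t_{q-1}b_{q-1}\quad\text{and}\quad b_1t_2\cdots t_qb_q$$
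are incomparable and share $q-2\ge k$ elements, a contradiction. ∎

### Part (b)

The matroid $M|H_1$ is connected and $k$-laminar. Fix $x\in X_1$. By (T), its circuits through $x$ have at most $k$ elements in $A_2$. Any other circuit has an ear containing $x$, so it is covered by two circuits through $x$. Lemma 8 now gives $|A_2|\le7k$. By symmetry $|A_1|\le7k$, so $|F|\le15k$.

Let $g\in A_2$. If several blocks of $\pi_g$ meet $X_1$, then (T) shows that each of them meets $P$. So at most $k$ blocks meet $X_1$. By Lemma 5(a), $X_1$ meets at most $k^{7k}$ series classes of $M|H_1$. The remaining classes lie in $F$.

Finally, a crossing circuit has at most $k$ elements in each $C_i$, so it has at most $2k$ elements. ∎

## 4. Constructions and the proof of Theorem 4

**Lemma 9.** *Let $C_1,C_2$ be $n$-sets sharing exactly $k$ elements, with $n\ge k+2$. Let $L$ be a $k$-laminar matroid on $C_1C_2$ in which each $C_i$ is an independent flat meeting every circuit in at most $k-1$ elements. Then $C_1$, $C_2$ and the circuits of $L$ of size at most $n$ are the non-spanning circuits of a rank-$n$ excluded minor for the $k$-laminar matroids. Its only $k$-pair is $\{C_1,C_2\}$.*

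*Proof.* Each listed set other than $C_i$ has at least two elements outside $C_i$. So Lemma 7(b) gives a matroid $M$. In it $C_i$ is a proper flat, so $r(M)=n$.

A circuit of $L$ of size at most $n$ has the same closure in $L$ and in $M$. So $\{C_1,C_2\}$ is the only $k$-pair, and Theorem 1(a) applies. ∎

Let $k\ge3$, and let $Q$ be a loopless matroid of rank at most $\kappa$ on $m\ge2$ elements. Double each element in series, so that the new circuits are the doubled circuits of $Q$. Add $k$ coloops to obtain $L$. Let $C_i$ consist of these $k$ coloops and the $i$th copy of $E(Q)$.

Each circuit of $L$ has at most $\kappa+1\le k-1$ elements in $C_i$. Distinct circuits share at most $2\kappa<k$ elements. So Lemma 9 gives an excluded minor $M(Q)$ of rank $n=m+k$. The doubled matroid has rank at most $m+\kappa\le n$, so it is a restriction of $M(Q)$. Thus $Q$ is a minor of $M(Q)$. This proves the first assertion of Theorem 4.

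### Existence of the listed matroids

Taking $k=3$ and $Q=\bigoplus_jU_{1,\lambda_j}$, the doubled matroid $L$ again satisfies Lemma 9. This gives $M_\lambda$.

The exceptional $W_4$ is the rank-three whirl with each rim element doubled in series.

For the others we use Lemma 7(b), which applies at once to $\Sigma_5$ and $\Sigma_6$. In $W_\rho$, $\Theta_{s,t}$ and $\Phi$, the listed subsets of each $H_i$ are the circuits of a matroid. Indeed, they form a single circuit, or the circuits of $(F_7^-)^*$, or the complements of the blocks of a partition of $H_i$. Any other intersecting pair has a union of size at least $n+2$. In particular, if $X_1Y_1$ meets $X_2Y_2$, their union has size $2(n-\rho)+3\ge n+2$.

In each case an $n$-element circuit spans a proper flat, so the rank is $n$.

### The lower bound

We use the construction of Knuth [5] and Graham and Sloane [4]. Some $\binom m\kappa/m$ or more of the $\kappa$-subsets of $\mathbb Z_m$ have the same sum. Every subfamily of these is the set of non-bases of a rank-$\kappa$ sparse paving matroid $Q$.

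Distinct $Q$ give distinct labelled matroids $M(Q)$. Thus
$$e_k(n)\ge 2^{\binom m\kappa/m}/(2n-k)!.$$
This gives the lower bound when $\kappa\ge3$.

### The upper bound

Constants here depend only on $k$. Let $M$ be an excluded minor of large rank $n$. By Theorem 1(b), only $O(1)$ non-spanning circuits have more than $2k$ elements. So there is an $s$ with $2k\le s=O(1)$ such that no circuit has size in $(s,2s]$.

The circuits of size at most $s$ define a loopless matroid $L$. They have the same closures in $L$ as in $M$, so $L$ is $k$-laminar by Theorem 1(a). Since $C_1,C_2$ are independent in $L$, a set of $L$-rank $j$ has at most $2j$ elements. The circuits of $L$ containing a given $k$-set have nested closures, so there are only $O(1)$ of them.

We use a lemma of Seymour (see [1]): *if $C$ is a largest circuit of a connected matroid $N$, then every circuit of $N/C$ has fewer than $|C|$ elements.*

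Partition $E$ into *bags*, arranged in a rooted forest, as follows. In each component of $L$, take as root the closure of a largest circuit, or the whole component if it is a coloop. Contract that bag and recurse. By Seymour's lemma the depth is $O(1)$. So the union of a bag and its ancestors has bounded rank, and hence bounded size.

Call a bag *lowest* for a circuit $D$ of $L$ if it meets $D$ and none of its descendants does. Its intersection with $D$ is a union of circuits of the loopless minor in which the bag was chosen. So this intersection has at least two elements.

If $D$ has at most $\kappa$ lowest bags, it lies in the union of these and their ancestors. Otherwise, $\kappa+1$ lowest bags contain at least $2\kappa+2\ge k$ elements of $D$. In either case, at most $\kappa+1$ bags determine $D$ up to $O(1)$ choices.

Thus $L$ has $O(n^{\kappa+1})$ circuits, each described by $O(\log n)$ bits. The other non-spanning circuits of $M$ need $O(n)$ bits in total. This completes the proof of Theorem 4. ∎

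## 5. Proof of Theorem 2

### Sufficiency

Lemma 9 covers $M_\lambda$, and Theorem 1(a) applies directly to $\Sigma_5$ and $\Sigma_6$.

In $W_4$, the 3-pairs are $(H_1-y,H_2-y')$ with $y\in Y_1-Y_2$ and $y'\in Y_2-Y_1$. In the exceptional case there are also their images under the symmetries of the whirl. Each of these pairs covers all $2n-3$ elements, so Theorem 1(a) applies.

For necessity, let $M$ be an excluded minor, with the notation of Section 3.

### Step 1: $|A_1|=|A_2|\le1$

Let $g\in A_2$. By (T), a block of $\pi_g$ not containing $X_1$ either has at least two elements of $P$ or is a singleton in $P$. Since $|P|=3$, some block $R_g$ contains $X_1$.

The circuit $Z_g=(C_1-R_g)g$ lies in $F$. It meets $A_1$, because $PA_2$ is independent. So $\pi_g$ consists of:

- the block $R_g$;
- a block $S_g$ with $|S_g\cap P|\ge2$ and $T_g:=S_g\cap A_1\ne\emptyset$;
- possibly one singleton in $P$.

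The circuits $Z_g$ show that $PA_1$ is a basis of $F$. By symmetry so is $PA_2$, and hence $|A_1|=|A_2|=:a$. Assume $a\ge1$. We claim that, for $g,h\in A_2$,
$$T_g\not\subseteq T_h\ \Longrightarrow\ S_h\subseteq S_g.\tag{2}$$

Otherwise take $f\in T_g-T_h$ and $z\in S_h-S_g$. The diagonal circuit avoiding their cells contains $g$, $h$, $R_g\cap R_h$ and $S_g\cap S_h$. The last set meets $P$. So this circuit contains $X_1$ and three elements of $C_2$, but omits $f$. This contradicts (T) and proves (2).

By (2), the sets $T_g$ form a chain. Each $f\in A_1$ lies in a circuit within $PA_2f$. So $f$ is not a coloop of $M|F$, and it lies in some fundamental circuit $Z_g$. Also, no two elements of $A_1$ are in series in $M|H_1$, so by Lemma 5(a) some $T_g$ separates them.

The $a$ sets $T_g$ therefore have sizes $1,\dots,a$. Choose $h$ with $|T_h|=1$. By (2), $S_h\subseteq Z_g$ for every $g\in A_2$. By Lemma 5(a), the element of $T_h$ is in series in $M|H_1$ with two elements of $P$.

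Symmetrically, some $g^*\in A_2$ is in series in $M|H_2$ with two elements of $P$. One of these lies in $S_h$. So $g^*\in Z_g$ for every $g\in A_2$. As $Z_g\cap A_2=\{g\}$, we get $a=1$.

### Step 2: crossing circuits

Suppose $n=5$. Then $a=0$, and $M^*$ is loopless of rank two. Its parallel classes are $X_1$, $X_2$ and the blocks of a partition of $P$. The three possibilities give $M_{(1,1)}$, $\Sigma_5$ and $M_{(2)}$.

Now let $n\ge6$. A crossing circuit has at most three elements in each $C_i$. Unless it is a square, it forms a 3-pair with some $C_i$ and so has $n$ elements. Thus *every crossing circuit is a square, except possibly $E-P$ when $n=6$.*

### Step 3: the case $a=0$

Here $H_i=C_i$. If $n=6$ and $E-P$ is a circuit, there are no squares and $M\cong\Sigma_6$.

Otherwise, elimination between two squares gives a crossing circuit, and hence a square. So the squares are the circuits of a matroid $L$ on $X_1X_2$. Call a pair *mixed* if it has one element in each $X_i$.

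Let $Y$ be an ear of a circuit $D$ of $L$. Then $L|DY$ has $t\ge3$ series classes, whose complements are all squares. So each class has the same number $c_i$ of elements in $X_i$, and $(t-1)c_i=2$. Hence $Y$ is a mixed pair, and it splits $D$ into two mixed pairs.

Distinct ears of $D$ are disjoint, since ears $uv$ and $uv'$ would give a non-mixed ear $vv'$. If another circuit $D'$ meets $D$, then $D'-D$ is a union of ears and so is one ear. Therefore:

**(∗)** *Distinct intersecting circuits of $L$ meet in a mixed pair, and their symmetric difference is a circuit.*

Two ears splitting $D$ differently would give circuits with exactly one common element. So all ears split $D$ into the same two pairs. These two pairs and the ears partition the component containing $D$.

By (∗), the union of any two of these pairs is a circuit. The component has no other circuit, since such a circuit would share its two $X_1$-elements with one of these. Finally, the coloops of $L$ are equally divided between $X_1$ and $X_2$. Thus $M\cong M_\lambda$ for some $\lambda$.

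### Step 4: the case $a=1$

Write $A_1=\{f\}$ and $A_2=\{g\}$. The set $F$ contains a unique circuit $Z$. Put $Y_1=F-S_g$, so that $g\in Y_1$, $f\notin Y_1$ and $|Y_1|\le2$. Define $Y_2$ symmetrically.

By Step 1, the circuits in $H_i$ are $Z$, $X_iY_i$, and $H_i-y$ for $y\in Y_i\cap Z$. Also $F-Z\subseteq Y_1\cap Y_2$. An element $y\in Y_1\cap Y_2\cap Z$ would give a 3-pair $(H_1-y,H_2-y)$ missing $y$. Hence $Z=F-(Y_1\cap Y_2)$.

Suppose $D$ is a square. Strong elimination with $X_1Y_1$ at an element $x\in D\cap X_1$ gives a circuit that meets $Y_1$ and lies in $DX_1Y_1-x$. It has fewer than $n$ elements and meets $F$, so it is not crossing. It therefore lies in $X_1Y_1-x$ or in $X_2Y_1$. Both sets are independent. So there are no squares.

It remains to decide whether $E-P=X_1X_2fg$ is a circuit when $n=6$. If $Y_1$ meets $Y_2$, elimination between $X_1Y_1$ and $X_2Y_2$ shows that it is.

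Suppose $Y_1,Y_2$ are disjoint and $E-P$ is a circuit. It contains neither $X_iY_i$, so $|Y_1|=|Y_2|=2$. Its closure contains $Y_1Y_2$, which spans $F$. So it spans $M$, a contradiction.

Thus $M\cong W_4(n;Y_1,Y_2)$.

In each listed matroid, the family and the parameters can be read off from any 3-pair, up to the stated symmetry. So the listed matroids are pairwise non-isomorphic, and the counts follow. ∎

## 6. Proof of Theorem 3

A flat is *Hamiltonian* if it has a spanning circuit. A *clash* is a pair of Hamiltonian flats, neither containing the other, whose intersection has rank at least three. A matroid is 3-closure-laminar exactly when it has no clash.

### Sufficiency

Let $M$ be on the list. It is simple. In $\Sigma_5$ and $\Sigma_6$, the clashes are the pairs of circuit-hyperplanes.

In the other cases, a proper Hamiltonian flat of rank at least four is one of $H_i$, $X_iY_i$, $X'uw$ and $X''vw$. Comparing intersections shows that $\{H_1,H_2\}$ is the only clash.

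So every clash consists of two hyperplanes meeting in rank three, and any spanning circuits of the two together cover $E$. Hence no proper restriction has a clash.

Suppose $(G_1,G_2)$ is a clash of $M/e$. Let $D_i$ be a spanning circuit of $G_i$ in $M/e$, so $|D_i|\ge5$.

- If $M|G_ie$ is connected, it has a spanning circuit by Lemma 6. Put $G_i'=G_ie$.
- Otherwise $D_i$ is a circuit of $M$, and by simplicity $e$ is a coloop of $M|G_ie$. Put $G_i'=G_i=\mathrm{cl}_M(D_i)$.

Then $(G_1',G_2')$ is a clash of $M$. Its members are hyperplanes, so $G_i'=G_ie$ for both $i$. Their intersection then has rank at least four, a contradiction.

### Consequences of minimality

Now let $M$ be an excluded minor of rank $n$. It is simple, since deleting a loop or one of two parallel elements preserves a clash.

Let $(H_1,H_2)$ be any clash, with any spanning circuits $C_1,C_2$. Put $F=H_1\cap H_2$, $X_i=H_i-F$ and $B_i=C_i\cap F$.

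Deleting an element outside $C_1C_2$ must destroy the clash. So such an element is a coloop of $M|F$, and $r(F)=3$. In particular, $E=H_1H_2$ and $X_i\subseteq C_i$.

Contracting an element of $X_i$ preserves the rank of $F$. As in Theorem 1(a), it follows that both $H_i$ are hyperplanes. So $|C_i|=n\ge5$, and $|B_i|$ does not depend on the choice of $C_i$.

If $r(F)\ge4$, contracting a common element of $C_1,C_2$ would preserve the clash. Therefore:

**(P)** *If $r(F)\ge4$, then $F$ is the disjoint union of $B_1$ and $B_2$.*

Call an element of $F$ *essential* for $H_i$ if it lies in every spanning circuit of $H_i$. Since $C_1,C_2$ were arbitrary, we have:

**(Q)** *Every non-coloop of $M|F$ is essential for $H_1$ or $H_2$. In particular, if one side has no essential element, then $F$ is independent.*

Applying the facts above to the pair $(\mathrm{cl}(D),H_{3-i})$ gives:

**(S)** *If a circuit $D\subseteq H_i$ meets $X_i$ and $r(\mathrm{cl}(D)\cap F)\ge3$, then $D$ spans $H_i$ and contains $X_i$.*

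### Step 1: the possible sides

Fix a side and drop the subscripts. A chord $g$ of $C$ lies in $\mathrm{cl}(B)$ exactly when one block of $\pi_g$ contains $X$. If instead several blocks meet $X$, then by (S) each of them contains all but at most one element of $B$.

**Type I: $|B|\ge3$.** The second alternative is impossible. So $B$ is a basis of $F$, and $X$ lies in a series class of $M|H$.

**Type II: $B=\{u,v\}$.** We show that $F$ and $M|H$ are as for $H_1$ in $\Theta_{s,t}$.

Choose a chord $w\notin \mathrm{cl}(B)$. Then $\pi_w=\{X'u,X''v\}$ for a partition $X=X'X''$. The sets $X'uw$ and $X''vw$ are circuits and $F$ is a flat, so $|X'|,|X''|\ge2$. It suffices to show that there is no second chord $h$.

Suppose $h\in \mathrm{cl}(B)$. Then $uvh$ is a triangle, and $X'w$ is an ear of it with blocks $\{v,h\}$ and $\{u\}$. The circuit $X'wvh$ contradicts (S).

Suppose $h\notin \mathrm{cl}(B)$. Then $\pi_h$ also has two blocks, separating $u$ from $v$. By Lemma 5(d), $w$ and $h$ give three or four cells.

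If there are four, one diagonal circuit contains $uvwh$ but not all of $X$. By (S) it equals $uvwh$. So the cells of $u$ and $v$ are singletons, and the other diagonal circuit is $Xwh$. Now no element is essential, but $F$ is dependent. This contradicts (Q).

If there are three, we may assume that the row of $u$ contains the column of $u$, and the column of $v$ contains the row of $v$. The circuit formed by $w$ and the row of $u$ spans $h$. The circuit formed by $h$ and the column of $v$ spans $w$. By (S), both $uwh$ and $vwh$ have rank two. So $w\in \mathrm{cl}(B)$, a contradiction.

**Type III: $|B|\le1$.** We show that $F$ and $M|H$ are as for $H_1$ in $\Phi$.

Choose an independent set $T=\{u,v,w\}$ with $B\subseteq T\subseteq F$. The matroid $H'=M|XT$ is connected and 3-laminar. It has the following properties.

(i) *A circuit whose closure contains $T$ contains $X$ and at most one element of $T$.* This follows from (S).

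(ii) *A circuit $D$ containing two elements of $T$ has size four.* Take an ear $Y$ containing the third element. By (i), every series class of $H'|DY$ meets $T$ and none is a singleton. So there are three classes, and their complements are pairwise incomparable circuits. By 3-laminarity, each class has size two.

(iii) *For each chord of $C$ in $H'$, exactly two blocks meet $X$, and neither is a singleton.* The chord is outside $\mathrm{cl}(B)$, so at least two blocks meet $X$. None is a singleton, since every spanning circuit contains $X$. Three such blocks would give a 3-pair.

(iv) *$X$ spans $(H')^*$.* This holds because $T$ is independent.

Suppose $B=\emptyset$, so $|X|=n\ge5$. Any two chords give at least three cells. Four cells would give $|X|=4$, by (ii) applied to both diagonal circuits. So there are three, and the cell lying in the diagonal circuit has size two.

The three bipartitions of $X$ are thus pairwise non-crossing. Hence we can choose blocks $U_u,U_v,U_w$ of $\pi_u,\pi_v,\pi_w$ that form a chain or are pairwise disjoint. If they form a chain with $U_w$ largest, then the circuit $U_ww$ contradicts (i). If they are disjoint, then $|X-U_uU_v|=2$, so $X=U_uU_vU_w$. Now $X$ meets only three series classes. This contradicts (iv), since $(H')^*$ has rank four.

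So we may take $B=\{u\}$. Use $\pi_v$ for rows and $\pi_w$ for columns. Let $X_{ij}$, for $i,j\in\{1,2\}$, be the resulting parts of $X$. By (iv), at least three are non-empty. By (i), every diagonal circuit avoids $u$.

Suppose $X_{21}=\emptyset$. In $(H')^*$, the element $u$ lies on the line through $X_{11}$ and $X_{22}$. By symmetry we may assume that $u$ is not in the cell of $X_{22}$. Then row 2 equals $X_{22}$. The circuit $(C-X_{22})v$ contains $u,v$ and spans $w$, contradicting (i).

So all four parts are non-empty. They are singletons by (ii), and $u$ lies on both diagonal lines. By Lemma 5(b), $(H')^*\cong F_7^-$, with its two-point lines in $T$. Thus $n=5$, and $Xu$, $Xv$, $Xw$ are spanning circuits of $H$. By (Q), $F$ is independent. Since $r(H)=4$, we get $F=T$.

### Step 2: two sides of type I

Suppose both sides have type I. We claim that $r(F)=3$ and $|F|\le4$.

Assume not. Then one side, say $H_1$, has a unique spanning circuit. If $r(F)\ge4$, this follows from (P). If $r(F)=3$ and $|F|\ge5$, it follows from (Q): coloops of $M|F$ are essential too, so one side has three essential elements.

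For a chord $g$ of $C_1$, uniqueness rules out singleton blocks. By (S), $\pi_g$ therefore consists of the block containing $X_1$ and one other block $S_g$, equal to $B_1$ or to some $B_1-b$.

Distinct chords have distinct sets $S_g$, by Lemma 5(d). If $S_g=B_1-b$ and $S_h=B_1-b'$, the diagonal circuit $(C_1-\{b,b'\})gh$ is a second spanning circuit. So there are at most two chords. By (P), $r(F)=3$, and hence $|F|=5$.

We may now write $B_1=\{b,c,d\}$, with chords $g,h$ satisfying $S_g=B_1$ and $S_h=\{c,d\}$. Then $cdh$ is a triangle. Elimination between $X_1g$ and $X_1bh$ shows that $gbh$ is another. By (Q), both $g$ and $h$ are essential for $H_2$.

In $M|H_2$, contract all but one element $x$ of $X_2$. This gives a rank-three extension of $M|F$ in which $B_2x$ is a circuit. As $B_2$ is $ghc$ or $ghd$, the element $x$ lies on neither of the lines $cdh$ and $gbh$. In particular, it does not lie on both lines $bc$ and $bd$. Say it is off $bc$. Then $X_2bch$ is a spanning circuit of $H_2$ avoiding $g$. This contradiction proves the claim.

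If $|F|=3$, then $H_1,H_2$ are circuit-hyperplanes forming a 3-pair. So $M$ is an excluded minor for the 3-laminar matroids with $a=0$. By Section 5, it is some $M_\lambda$, $\Sigma_5$ or $\Sigma_6$. **We exclude this case from now on.**

If $|F|=4$, let $Z$ be the unique circuit in $F$. The series classes of $M|H_i$ are $H_i-Z$ and the blocks of a partition of $Z$. The singleton blocks are the inessential elements, and each side has at least one.

By (Q), no element is a singleton block on both sides. So each partition has a non-singleton block, which is unique because $|Z|\le4$. Write this block as $F-Y_i$. Then $|Y_i|\le2$, neither $Y_i$ contains the other, and $Y_1\cap Y_2=F-Z$. Thus both sides are as in $W_3(n;Y_1,Y_2)$. Call this *case W*.

Steps 1 and 2 apply to every clash. In particular, every clash of $M$ has an intersection of rank exactly three.

### Step 3: every crossing circuit is a square

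Let $D$ be a crossing circuit with $|D|\ge5$. We may assume $|D\cap H_1|\ge3$. Then $(\mathrm{cl}(D),H_1)$ is a clash, so:

- $|D|=n$ and $X_2\subseteq D$;
- $r(\mathrm{cl}(D)\cap H_1)=3$, and hence $r(\mathrm{cl}(D)\cap F)\le2$;
- $\mathrm{cl}(D)$ contains every element of $F$ that is inessential for $H_1$.

Thus $|D\cap H_1|=3$ and $|X_2|=n-3$, so $H_2$ has type I. The same reasoning gives $|D\cap H_2|\le3$, so $n\le6$.

The side $H_1$ is not of type III, since $F\not\subseteq \mathrm{cl}(D)$. It is not of type II either. That would force $n=6$ and $|D\cap H_2|=3$, making $H_1$ of type I by symmetry.

So we are in case W. For both $n=5$ and $n=6$ we have $X_1\subseteq D$ and $|D\cap H_2|=3$. The three conclusions above therefore hold on both sides.

Hence $\mathrm{cl}(D)$ contains $Y_1\triangle Y_2$ and, through the circuit $X_1Y_1$, all of $Y_1Y_2$. Since $r(\mathrm{cl}(D)\cap F)\le2$, both $Y_i$ are singletons and $\mathrm{cl}(D)\cap F=Y_1Y_2$. The circuit $D$ contains neither $X_iY_i$. So $D=X_1X_2$ and $n=6$. But then $X_1Y_2$ is an independent 4-subset of $\mathrm{cl}(D)\cap H_1$, a contradiction.

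### Step 4: joining the sides

Types II and III cannot occur together, since they require $n\ge6$ and $n=5$, respectively.

Suppose both sides have type II. Each side has two circuits that do not span it, and these meet $F$ in distinct pairs. Match the two circuits of one side with those of the other so that matched circuits meet $F$ in different pairs. Since $|X_1|+|X_2|=2n-4$, one matched pair has a union of size at most $n+1$. Strong elimination at its common element gives a crossing circuit meeting $F$. This contradicts Step 3.

Suppose both sides have type III. There are circuits $x_1x_2uv$, $x_3x_4uv$ and $y_1y_2uv$, with $X_1=\{x_1,\dots,x_4\}$ and $y_1,y_2\in X_2$. Elimination and Step 3 give squares $x_1x_2y_1y_2$ and $x_3x_4y_1y_2$. Then $r(X_1y_1y_2)\le4$, although $X_1$ spans the rank-four flat $H_1$. This is impossible.

So the two sides are as in $W_3$, $\Theta_{s,t}$ or $\Phi$. It remains to exclude a square $D$. Choose a circuit $G\subseteq H_1$ as follows:

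- in case W, take $X_1Y_1$;
- in type II, take one of $X'uw$ and $X''vw$ that meets $D$;
- in type III, take the 4-circuit containing $D\cap X_1$.

In each case $|DG|\le n+1$, the only circuit in $DG\cap H_1$ is $G$, and $DG\cap H_2$ is independent. Strong elimination between $G$ and $D$ therefore gives a crossing circuit meeting $F$. This contradicts Step 3.

Thus $M$ is on the list. In each listed matroid, the family and the parameters can be read off from any clash, so the listed matroids are pairwise non-isomorphic. There are $\lfloor n/2\rfloor-2$ matroids $\Theta_{s,t}$ of rank $n$, and the counts follow. ∎
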